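\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qand}{\quad \textrm{and} \quad}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bnd}{bnd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Drift and Ergodicity for Random Walks on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof that a symmetric random walk with finite first moment on a finitely generated group is Liouville exactly when its drift is zero. Both implications come from one identity for the resolvent of the walk, tested once against the word-norm and once against the logarithm of the resolvent. Neither the Poisson boundary nor the entropy criterion is used. We then derive directly from martingale convergence the other two theorems of Bj\"orklund's paper \emph{Random walks on countable groups}, on products with the Poisson boundary and on isometric factors of stationary actions.
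\end{abstract}

\maketitle

\section{Measured groups and stationary spaces}

Our terminology is that of Bj\"orklund \cite{Bj}. Throughout, $(G,\mu)$ is a \emph{measured group}: $G$ is a countable group, $\mu$ is a probability measure on it, and every element of $G$ is a product of elements of $\supp\mu$. Put $\check\mu(s)=\mu(s^{-1})$, and call $\mu$ \emph{symmetric} if $\check\mu=\mu$. For $a,b\in\ell^1(G)$ and $g\in G$ we write
\[
(a*b)(x)=\sum_s a(s)\,b(s^{-1}x), \qquad ga=\delta_g*a \qand \|a\|=\sum_x|a(x)|.
\]
The convolution powers of $\mu$ are denoted by $\mu^{*n}$, with $\mu^{*0}=\delta_e$. A bounded function $u:G\to\bR$ is \emph{$\mu$-harmonic} if $u(g)=\sum_s u(gs)\mu(s)$ for every $g$, and $(G,\mu)$ is \emph{Liouville} if all such functions are constant. Section \ref{sec:drift}, which contains the main argument, needs only these definitions.

A \emph{$G$-space} is a standard Borel probability space $(X,\nu)$ with a Borel action of $G$ which sends null sets to null sets. It is \emph{ergodic} if every invariant Borel set is null or conull. Here it makes no difference whether invariance is strict or only up to null sets, since one can replace a set $E$ by $\bigcap_g gE$. The measure $\nu$ is \emph{$\mu$-stationary}, and $(X,\nu)$ is a \emph{$(G,\mu)$-space}, if
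\[
\sum_s\mu(s)\,s\nu=\nu,
\]
where $s\nu$ is the push-forward of $\nu$ under $s$.

Let $s_1,s_2,\ldots$ be independent random elements of $G$ with law $\mu$, and let $w_n=s_1\cdots s_n$. The \emph{Poisson boundary} $(Z,m)$ of $(G,\mu)$ is the $(G,\mu)$-space of ergodic components of the time shift on the space of paths of this walk; see \cite{Fu,KV}. We shall only use that it is an equivariant quotient of the path space. That is, there is a measurable map $\bnd:G^{\bN}\to Z$ such that $\bnd(s_1,s_2,\ldots)$ has law $m$ and
\begin{equation}
\label{bnd}
\bnd(s_1,s_2,\ldots)=w_n\bnd(s_{n+1},s_{n+2},\ldots), \quad \textrm{almost surely, for all $n\geq1$}.
\end{equation}

\section{Drift and the Liouville property}
\label{sec:drift}

Suppose that $G$ is generated by a finite set $S=S^{-1}$. The \emph{word-norm} $\rho(g)$ is the least $n\geq0$ such that $g\in S^n$. If $\rho$ is $\mu$-integrable, then the numbers $L_n=\sum_x\rho(x)\mu^{*n}(x)$ are finite and sub-additive, and the \emph{drift} is
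\[
\ell_\rho(\mu)=\lim_n\frac{L_n}{n}.
\]
Our main purpose is to give a simpler proof of the following result, which is \cite[Theorem 2.1]{Bj}.

\begin{theorem}
\label{thm:drift}
Let $\rho$ be a word-norm on a finitely generated measured group $(G,\mu)$. If $\mu$ is symmetric and $\sum_s\rho(s)\mu(s)<\infty$, then
\[
(G,\mu)\ \textrm{is Liouville} \iff \ell_\rho(\mu)=0.
\]
\end{theorem}

\begin{remark}
The implication from right to left was first obtained from the entropy criterion of Derriennic \cite{De} and Kaimanovich-Vershik \cite{KV}. In \cite{Bj} it is deduced from Furstenberg's representation of bounded harmonic functions, by way of the Radon-Nikodym cocycle of the Poisson boundary. The other implication is due to Varopoulos \cite{Va} for finitely supported $\mu$ and to Karlsson-Ledrappier \cite{KL} in general. The proof in \cite{KL}, like the later ones by Erschler-Karlsson \cite{EK} and in \cite{Bj}, constructs a homomorphism $G\to\bR$ whose mean is the drift.
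\end{remark}

\subsection{The resolvent}

For $0<\eps\leq1$, let
\[
\gamma=\gamma_\eps:=\sum_{n\geq0}\frac{\eps}{(1+\eps)^{n+1}}\,\mu^{*n}
\]
be the law of the walk at an independent geometric time. This is an everywhere positive probability measure on $G$, and a shift of the index gives
\begin{equation}
\label{resolvent}
\mu*\gamma-\gamma=\eps\,(\gamma-\delta_e).
\end{equation}
We shall compare the quantities
\[
\ell_\eps:=\eps\sum_x\rho(x)\gamma(x)
\qand
D_\eps(s):=\|s\gamma-\gamma\|=\sum_x|\gamma(x)-\gamma(sx)|.
\]
The first is the average of the convergent sequence $L_n/n$ with the weights $n\eps^2(1+\eps)^{-n-1}$, $n\geq1$. These weights add up to one, and each of them tends to zero with $\eps$. Hence $\ell_\eps$ is finite and
\begin{equation}
\label{abel}
\lim_{\eps\to0}\ell_\eps=\ell_\rho(\mu).
\end{equation}
The second detects the Liouville property, by the following form of a classical criterion (see \cite{KV,Ro}).

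\begin{lemma}
\label{lem:reiter}
$(G,\mu)$ is Liouville if and only if $\lim_{\eps\to0}D_\eps(s)=0$ for every $s\in\supp\mu$.
\end{lemma}

\begin{proof}
A bounded $\mu$-harmonic function $u$ satisfies $u(g)=\sum_xu(gx)\gamma(x)$ for all $g$, so
\[
|u(gs)-u(g)|\leq\|u\|_\infty\, D_\eps(s).
\]
If the right-hand side tends to zero for every $s\in\supp\mu$, then $u$ is constant.

Conversely, suppose that $(G,\mu)$ is Liouville. An element of $\ell^\infty(G)$ which annihilates the subspace $\{a*\mu-a : a\in\ell^1(G)\}$ is $\mu$-harmonic (take $a=\delta_g$). It is therefore constant, and annihilates $\delta_s-\delta_e$. By the Hahn-Banach Theorem, for each $r>0$ there is $a\in\ell^1(G)$ with
\[
\|(\delta_s-\delta_e)-(a*\mu-a)\|\leq r.
\]
Convolving on the right with $\gamma$ and using \eqref{resolvent}, we get $D_\eps(s)\leq r+2\eps\|a\|$. Now let $\eps\to0$ and then $r\to0$.
\end{proof}

Suppose that $f:G\to\bR$ satisfies, for some constant $C$,
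\begin{equation}
\label{lip}
f(e)=0 \qand |f(gx)-f(x)|\leq C\rho(g), \quad \textrm{for all $g,x\in G$}.
\end{equation}
Then $|f|\leq C\rho$, and summing $f$ against \eqref{resolvent} gives the identity
\begin{equation}
\label{key}
\sum_{s,x}\mu(s)\,\gamma(x)\,\big(f(sx)-f(x)\big)=\eps\sum_xf(x)\,\gamma(x),
\end{equation}
in which both sums converge absolutely. Each half of Theorem \ref{thm:drift} comes from one choice of $f$.

\subsection{From zero drift to Liouville}

Take $f(x)=\log\big(\gamma(e)/\gamma(x)\big)$. By \eqref{resolvent},
\[
\mu(s)\gamma(x)\leq(\mu*\gamma)(sx)\leq2\gamma(sx),
\]
so $f(sx)-f(x)\leq\log(2/\mu(s))$ for all $s\in\supp\mu$ and $x\in G$. Each of the finitely many $t\in S$ is a product of elements of $\supp\mu$. Hence there is a constant $C$, \emph{independent of $\eps$}, such that $f(tx)-f(x)\leq C$ for all $t\in S$ and $x\in G$. As $S=S^{-1}$, this gives \eqref{lip}, and \eqref{key} yields
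\begin{equation}
\label{log}
\sum_s\mu(s)\sum_x\gamma(x)\log\frac{\gamma(x)}{\gamma(sx)}\leq C\,\ell_\eps.
\end{equation}
For positive probability measures $p$ and $q$ on $G$, the bound $\log t\geq2(1-t^{-1/2})$ and the Cauchy-Schwarz inequality give a weak form of Pinsker's inequality:
\[
\sum_x p(x)\log\frac{p(x)}{q(x)}\geq\sum_x\Big(\sqrt{p(x)}-\sqrt{q(x)}\Big)^2\geq\frac14\,\|p-q\|^2.
\]
Applied to the inner sums in \eqref{log}, it shows that
\[
\sum_s\mu(s)\,D_\eps(s)^2\leq4C\,\ell_\eps.
\]
If $\ell_\rho(\mu)=0$, the right-hand side tends to zero by \eqref{abel}, and $(G,\mu)$ is Liouville by Lemma \ref{lem:reiter}. This half does not require $\mu$ to be symmetric.

\subsection{From Liouville to zero drift}

Take $f=\rho$, so that the right-hand side of \eqref{key} is $\ell_\eps$. Since $\mu$ is symmetric, the substitution $(s,x)\mapsto(s^{-1},sx)$ shows that the left-hand side is unchanged when $\gamma(x)$ is replaced by $-\gamma(sx)$. Adding the two expressions, we obtain
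\[
2\ell_\eps=\sum_{s,x}\mu(s)\,\big(\gamma(x)-\gamma(sx)\big)\big(\rho(sx)-\rho(x)\big)\leq\sum_s\mu(s)\,\rho(s)\,D_\eps(s).
\]
If $(G,\mu)$ is Liouville, the last sum tends to zero by Lemma \ref{lem:reiter} and dominated convergence, because $D_\eps\leq2$. Thus $\ell_\rho(\mu)=0$ by \eqref{abel}, and Theorem \ref{thm:drift} is proved. \qed

\begin{remark}
The ingredients have the following precedents. The function $\log(\gamma(e)/\gamma(x))$ is the Green distance of \cite{BB,BHM} for the geometrically killed walk. The left-hand side of \eqref{log} plays the role of the entropy increment, which is used to control total variation in \cite{EK,BDKY}. The idea of bounding such a quantity by the drift through a Harnack inequality is taken from \cite{Bj}, where it is carried out on the Poisson boundary. The estimate of the drift by total variation is close to the arguments of \cite{EK}.

What we have not found in the literature is the use of $\gamma_\eps$ and \eqref{key} for both implications. Convolution powers and their Ces\`aro averages may have finite support, whereas $\gamma_\eps$ satisfies a Harnack inequality on all of $G$, uniformly in $\eps$. This is why no boundary and no volume estimate is needed. Likewise, the exact equation \eqref{resolvent} takes the place of the telescoping sums, diagonal subsequences and quasi-harmonic functions in \cite{Bj}.
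\end{remark}

\section{Products with the Poisson boundary}

From now on $(G,\mu)$ is an arbitrary measured group. In this section we prove \cite[Theorem 3.1]{Bj}.

\begin{theorem}
\label{thm:product}
If $(Z,m)$ is the Poisson boundary of $(G,\mu)$, then $(Z\times X,m\otimes\check\nu)$ is ergodic under the diagonal action for every ergodic $(G,\check\mu)$-space $(X,\check\nu)$.
\end{theorem}

As observed in \cite{Bj}, this contains a form of Kaimanovich's double ergodicity theorem \cite{Ka}.

\begin{corollary}
Write $(\check Z,\check m)$ for the Poisson boundary of $(G,\check\mu)$. For every ergodic measure-preserving $G$-space $(Y,\eta)$, the $G$-space $(Z\times\check Z\times Y,m\otimes\check m\otimes\eta)$ is ergodic.
\end{corollary}

\begin{proof}
The measure $\eta$ is $\mu$-stationary, so $\check Z\times Y$ is ergodic by the theorem for $\check\mu$. The measure $\check m\otimes\eta$ is $\check\mu$-stationary, so the theorem for $\mu$ applies to $X=\check Z\times Y$.
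\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $E\subset Z\times X$ be an invariant Borel set, and put $f(x)=m\{z:(z,x)\in E\}$. By \eqref{bnd} and the invariance of $E$, for every $x\in X$,
\[
\bP\big((\bnd(s_1,s_2,\ldots),x)\in E \,\big|\, s_1,\ldots,s_n\big)=m\{z:(w_nz,x)\in E\}=f(w_n^{-1}x).
\]
By L\'evy's zero-one law, this tends almost surely to $0$ or $1$. Since $w_n^{-1}$ has law $\check\mu^{*n}$ and $\check\nu$ is $\check\mu$-stationary, bounded convergence gives
\[
\int_Xf(1-f)\,d\check\nu=\int_X\bE\Big[f(w_n^{-1}x)\big(1-f(w_n^{-1}x)\big)\Big]\,d\check\nu(x)\longrightarrow0.
\]
So $f\in\{0,1\}$ almost everywhere, and $E$ agrees with $Z\times\{f=1\}$ up to a null set. The set $\{f=1\}$ is invariant because $G$ preserves the $m$-conull sets. It is therefore null or conull, and so is $E$.
\end{proof}

\begin{remark}
The proof in \cite{Bj} is already short, and the saving here is modest: we need neither the density of the span of the Radon-Nikodym derivatives in $L^1(Z,m)$ nor the invariance of harmonic functions on a stationary space. The same martingale, combined with Poincar\'e recurrence, is used by Bader-Furman in \cite[Section 2]{BF}.
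\end{remark}

\section{Isometric factors}

A \emph{factor} of a $G$-space $(X,\nu)$ is a $G$-space $(W,p_*\nu)$, where $p$ is an equivariant Borel map from an invariant conull subset of $X$ into $W$. It is \emph{non-trivial} if $p_*\nu$ is not a point mass. A $G$-space is \emph{isometric} if, up to isomorphism, it is a coset space $K/L$ with its Haar probability measure, where $K$ is a compact second countable group, $L$ is a closed subgroup, and $G$ acts through a homomorphism $G\to K$ with dense image. Our last goal is \cite[Theorem 4.1]{Bj}.

\begin{theorem}
\label{thm:factor}
An ergodic $(G,\mu)$-space $(X,\nu)$ has a non-trivial isometric factor whenever its product with some ergodic measure-preserving $G$-space $(Y,\eta)$ fails to be ergodic.
\end{theorem}

\begin{remark}
The proof in \cite{Bj} maps $X$ into the unit ball of $L^2(Y,\eta)$ with the weak topology, and then uses tensor powers, the Stone-Weierstrass Theorem and a theorem of Mackey. Glasner-Weiss \cite{GW} use instead the stiffness of weakly almost periodic systems \cite{FG}, and Edeko \cite{Ed} has extended the result to a structure theorem. We start from the same map as \cite{Bj,GW}, but keep the norm topology and show directly that the image measure lives on a compact homogeneous space.
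\end{remark}

In the next two lemmata, $G$ acts by isometries on a complete separable metric space $M$, and $\xi$ is a Borel probability measure on $M$. We claim no novelty for their statements. The first can also be deduced from Furstenberg's limit measures \cite{Fu} and the isometric ergodicity of the Poisson boundary \cite{BF,GW}, and the second is a standard argument.

\begin{lemma}
\label{lem:invariant}
If $\xi$ is $\mu$-stationary, then it is $G$-invariant.
\end{lemma}

\begin{lemma}
\label{lem:compact}
If $\xi$ is $G$-invariant and ergodic, then $(M,\xi)$ is an isometric $G$-space.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Let $E\subset X\times Y$ be an invariant Borel set which is neither null nor conull. The group $G$ acts by isometries on the separable Hilbert space $M=L^2(Y,\eta)$ via $(gv)(y)=v(g^{-1}y)$, and the map
\[
p:X\to M,\qquad p(x)=1_E(x,\cdot),
\]
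is equivariant. It is Borel, since $x\mapsto\|p(x)-v\|_2$ is Borel for each $v\in M$ by Fubini's Theorem. Thus $\xi=p_*\nu$ is $\mu$-stationary and ergodic, and by the two lemmata $(M,\xi)$ is an isometric factor of $(X,\nu)$. If $\xi$ were a point mass, its atom would be a $G$-fixed vector, hence a constant by ergodicity of $(Y,\eta)$. Then $1_E$ would be essentially constant, contrary to the choice of $E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:invariant}]
Fix $r>0$ and a countable partition of $M$ into non-empty Borel sets $A_i$ of diameter at most $r$. Put
\[
\Delta_n=\sum_i\big|(w_{n+1}\xi)(A_i)-(w_n\xi)(A_i)\big|.
\]
By stationarity, $(w_n\xi)(A_i)$ is a martingale with values in $[0,1]$ and mean $\xi(A_i)$. It converges in $L^1$, so the expectation of the $i$-th term of $\Delta_n$ tends to zero. This expectation is also at most $2\xi(A_i)$, and hence $\bE\Delta_n\to0$ by dominated convergence.

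Let $\phi:M\to[-1,1]$ be $1$-Lipschitz. The function $\psi=\phi\circ w_n^{-1}$ is again $1$-Lipschitz, so it varies by at most $r$ on each $A_i$. Replacing it on each $A_i$ by one of its values there, we see that
\[
\Big|\int\phi\,d(s_{n+1}\xi)-\int\phi\,d\xi\Big|
=\Big|\int\psi\,d(w_{n+1}\xi)-\int\psi\,d(w_n\xi)\Big|
\leq2r+\Delta_n.
\]
Take expectations, and let $n\to\infty$ and then $r\to0$. The result is
\[
\sum_s\mu(s)\,\Big|\int\phi\,d(s\xi)-\int\phi\,d\xi\Big|=0.
\]
Bounded Lipschitz functions determine Borel probability measures on $M$. Hence $s\xi=\xi$ for all $s\in\supp\mu$, and so for all $s\in G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
The support $W$ of $\xi$ is closed, invariant and conull. Fix $v\in W$. For each $r>0$, the open balls $B(gv,r)$, $g\in G$, all have the same positive measure. Their union is conull by ergodicity, so $W$ lies in its closure. Moreover, at most $1/\xi(B(v,r))$ of them can be pairwise disjoint. As $r$ is arbitrary, the orbit $Gv$ is dense in $W$ and totally bounded, and therefore $W$ is compact.

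By the Arzel\`a-Ascoli Theorem, the closure $K$ of the image of $G$ in the isometry group of $W$ is a compact metrizable group. The orbit $Kv$ is closed and dense in $W$, so $W$ is equivariantly homeomorphic to $K/L$, where $L$ is the stabilizer of $v$. By continuity $\xi$ is $K$-invariant, so it is the Haar probability measure on $K/L$.
\end{proof}

\end{document}
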